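\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ga}{\mathfrak a}\newcommand{\gb}{\mathfrak b}\newcommand{\gc}{\mathfrak c}
\newcommand{\gf}{\mathfrak f}\newcommand{\gh}{\mathfrak h}\newcommand{\gk}{\mathfrak k}
\newcommand{\gm}{\mathfrak m}\newcommand{\gn}{\mathfrak n}\newcommand{\go}{\mathfrak o}
\newcommand{\gp}{\mathfrak p}\newcommand{\gq}{\mathfrak q}\newcommand{\gD}{\mathfrak D}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ad}{\mathbb A}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\nr}{\mathrm N}\newcommand{\e}{\epsilon}
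\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title[Larger supports for weighted low-lying zeros]{Larger supports for low-lying zeros of symmetric power $L$-functions weighted by symmetric square $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-level density of $L(s,\Sym^r(\pi))$ weighted by $L(\frac{z+1}2,\Sym^2(\pi))$, $0\le z\le1$, where $\pi$ runs over Hilbert newforms of fixed weight and large prime level. Sugiyama determined it for test functions whose Fourier support has radius at most $1/(r(3r+1))$, a radius which shrinks to zero as the weight grows. We enlarge the support for every totally real field and every even weight, with no unproved hypothesis. For almost all prime levels we reach the radius $2/r^2$, provided that $r\ge2$ or the field is $\QQ$. For the central weight and $r=2$, we obtain $1/4$ for every prime level and $1/2$ for almost every prime level. Our formula is uniform in $z$ and shows how the density changes when $z$ tends to $0$.
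\end{abstract}

\maketitle

\section{Introduction}

According to Katz and Sarnak \cite{KS}, the zeros near the central point in a family of $L$-functions should be distributed like the eigenvalues near $1$ in a classical compact group. Two of the resulting densities are
\[W(\mathrm{Sp})(x)=1-\frac{\sin2\pi x}{2\pi x},\qquad W(\mathrm O)(x)=1+\tfrac12\delta_0(x).\]
Such predictions can be verified only for test functions with restricted Fourier support, and the size of that support measures the strength of a result. Iwaniec, Luo and Sarnak \cite{ILS} treated standard and symmetric square $L$-functions of elliptic newforms under GRH. For $r$th symmetric powers in the level aspect with harmonic weight, Ricotta and Royer \cite{RR} gave a radius which approaches $2/r^2$ for large weight.

Weighting a family by central values may change its density. This was observed by Kowalski, Saha and Tsimerman \cite{KST}, by Knightly and Reno \cite{KR} and by Sugiyama \cite{Su}. Fazzari \cite{Fa} later identified such densities in random matrix theory. Further families are treated in \cite{SS} and \cite{WYZ}. In this article we return to the family of \cite{Su}.

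\subsection{Weighted density of low-lying zeros}
Let $F$ be a totally real field of degree $d_F$ with integer ring $\go$, and let $l=(l_v)_{v\mid\infty}$ be a family of positive even integers. For a prime ideal $\gq$ of norm $q$, let $\Pi(\gq)$ be the set of cuspidal representations of $\mathrm{PGL}_2(\Ad_F)$ of conductor $\gq$ which are discrete series of weight $l$ at infinity. Such $\pi$ are Steinberg twists at $\gq$, so they do not have CM. By Newton and Thorne \cite{NT}, $\Sym^r(\pi)$ is therefore cuspidal automorphic for every $r\ge1$. Its analytic conductor is $\cQ=c(l,r)q^r$ for a constant $c(l,r)>0$.

For an even Schwartz function $\phi$ such that $\hat\phi(u)=\int\phi(x)e^{-2\pi ixu}dx$ has compact support, put
\[D(\Sym^r(\pi),\phi)=\sum_{1/2+i\gamma}\phi\Big(\frac{\gamma\log\cQ}{2\pi}\Big).\]
The sum is over the non-trivial zeros of $L(s,\Sym^r(\pi))$, and $\gamma$ need not be real. For $0\le z\le1$ set
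\[\cE_{\gq}(r,z,\phi)=\frac{\sum_{\pi\in\Pi(\gq)}w_\pi D(\Sym^r(\pi),\phi)}{\sum_{\pi\in\Pi(\gq)}w_\pi},\qquad w_\pi=\frac{L(\frac{z+1}2,\Sym^2(\pi))}{L(1,\Sym^2(\pi))}.\]
For $z<1$, the only earlier result known to us is the following.

\begin{thm}[{Sugiyama \cite[Theorem 1.2]{Su}}]\label{old}
Suppose that $2$ splits completely in $F$ and that $\min_vl_v\ge6$. Put $x=(\min_vl_v-3-z)/(2d_F)$ and
\[\beta_2=\frac{\min(x,1/2)}{r(r(x+1)+1/2)}.\]
If $\operatorname{supp}\hat\phi\subset(-\beta_2,\beta_2)$, then $\cE_\gq(r,z,\phi)$ tends to $\hat\phi(0)+\frac{(-1)^{r+1}}2\phi(0)$ as $q\to\infty$, unless $(r,z)=(2,0)$. In that case the limit is $\hat\phi(0)-\frac32\phi(0)+2\int\hat\phi(u)|u|du$.
\end{thm}

One always has $\beta_2\le1/(r(3r+1))$, and $\beta_2\to0$ as $\min_v l_v\to\infty$. To state our results, set
\[K_\theta(u)=\frac{\sinh(\theta(\frac12-|u|))}{\sinh(\theta/2)}\quad(\theta>0),\qquad K_0(u)=1-2|u|.\]
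We shall prove the formula
\begin{equation}\label{main}
\begin{split}
\cE_\gq(r,z,\phi)={}&\hat\phi(0)+\frac{(-1)^{r+1}}2\phi(0)\\
&-\delta(r=2)\int_\RR\hat\phi(u)K_{z\log q}(u)\,du+O\Big(\frac1{\log q}\Big),
\end{split}
\end{equation}
where $\delta(\mathrm P)$ is $1$ if $\mathrm P$ holds and $0$ otherwise. In both theorems below, $F$, $l$ and $r$ are arbitrary and $z_0\in[0,1]$ is fixed.

\begin{thm}\label{A}
Define $\beta_A$ by the following table.
\[\renewcommand{\arraystretch}{2.2}
\begin{array}{c|cc}
 &r=1&r\ge2\\\hline
z_0=0&\dfrac23&\dfrac4{r(3r+2)}\\
z_0>0&\dfrac{4+2z_0}{4+z_0}&\dfrac{2+z_0}{r(r+2)}
\end{array}\]
If $\operatorname{supp}\hat\phi\subset(-\beta_A,\beta_A)$, then \eqref{main} holds uniformly in $z\in[z_0,1]$ for every prime ideal $\gq$ of large norm.
\end{thm}

\begin{thm}\label{B}
Put
\[\beta_B=\begin{cases}\dfrac8{r(4r-(r-2)z_0)}\ \ge\ \dfrac2{r^2}&(r\ge2),\\ 2&(r=1,\ F=\QQ),\\ 9/7&(r=1,\ F\ne\QQ).\end{cases}\]
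If $\operatorname{supp}\hat\phi\subset(-\beta_B,\beta_B)$, then \eqref{main} holds uniformly in $z\in[z_0,1]$ for all prime ideals $\gq$ outside an exceptional set. This set is independent of $z$ and has $O(X^{1-\delta_1})$ elements of norm at most $X$, for some $\delta_1>0$.
\end{thm}

For fixed $z>0$ the integral in \eqref{main} is $O(1/\log q)$, and for $z=0$ it gives the exceptional limit in Theorem \ref{old}. Thus Theorem \ref{A} enlarges the support in every case of Theorem \ref{old}, and removes the conditions on the prime $2$ and on the weight. For example, let $(r,z)=(2,0)$ and $F=\QQ$. Then $\beta_2\le1/22$, while $\beta_A=1/4$ and $\beta_B=1/2$. On these supports the limit is given by Fazzari's density
\[1+\frac{\sin2\pi x}{2\pi x}-2\Big(\frac{\sin\pi x}{\pi x}\Big)^2,\]
and \eqref{main} shows that it turns into $W(\mathrm{Sp})$ on the scale $z\asymp1/\log q$.

For $r=1$ our support goes beyond $[-1,1]$, for every level if $z>0$ and for almost every level if $z=0$. This separates $W(\mathrm O)$ from the two other orthogonal densities, which Theorem \ref{old} cannot do.

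One would like to have the radius $2/r^2$ with no exceptional levels. Theorem \ref{A} gives this when $rz_0\ge4$, but we have not proved it in general. Nor have we reached the radius $2$ for $r=1$ and $F\ne\QQ$.

\subsection{Framework}
The proof in \cite{Su} bounds the geometric side of the trace formula of Sugiyama and Tsuzuki \cite{ST} for one Hecke operator at a time. We estimate it for all Hecke operators together, after grouping the terms by the discriminant $\Delta=t^2-4n$. The level enters mainly through the quadratic character $\chi_\Delta(\gq)$. Hence the quadratic large sieve of Heath-Brown \cite{HB} and of Goldmakher and Louvel \cite{GL} also gives cancellation over the level. (Averaging over the level was used to enlarge the support in \cite{BCL}, for standard $L$-functions under GRH and by another method.)

In \S\ref{sec2} we derive a formula of Zagier's type \cite{Za} from the Petersson formula. This route goes back to Mizumoto \cite{Mi}; see also \cite{BF} and \cite{Liu} for twisted first moments over $\QQ$. We then extend the second moment bound of Iwaniec and Michel \cite{IM} to $F$. For this we estimate a Petersson norm by Fourier expansions at the cusps, in the spirit of Nelson \cite{Ne}. The theorems are deduced in \S\ref{sec3}. Appendix \ref{app} supplies the estimate for $r=1$ over $\QQ$, by the circle method and Young's large sieve for rationals \cite{Yo}.

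\subsection{Notation}
The different and the discriminant of $F$ are $\gD$ and $D_F$, and $\nr$ is the absolute norm. For $x\in F\otimes\RR$ put $e(x)=\exp(2\pi i\sum_vx_v)$ and $\nr x=\prod_v|x_v|$. We write $\gn=\square$ if $\gn$ is the square of an ideal. The parameter $Q$ is large, and $\gq\sim Q$ means $Q<q\le2Q$. We always assume $\gq\sim Q$.

Implied constants may depend on $F,l,r,\phi,z_0$. We write $A\lesssim B$ if $|A|\ll_\e Q^\e B$ for all $\e>0$, up to a further factor which is polynomial in $|s|$ and $|w|$ when these complex variables occur.

We use two elementary facts freely. A box in $F\otimes\RR$ of volume $V$, with sides parallel to the axes, contains $O(1+V/\nr\ga)$ elements of an ideal $\ga$. An integral ideal has $O(V^\e)$ generators whose conjugates are all at most $V$ in absolute value.

\section{Twisted moments of symmetric square $L$-functions}\label{sec2}

\subsection{Trace formulas}
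The normalized Hecke eigenvalues satisfy $\lambda_\pi(\gn)\ll\nr\gn^\e$ by \cite{Bl}. Let $\zeta^\gq$ be the Dedekind zeta function without its factors at $\gq$ and at infinity, and put
\[L^\gq(s,\pi)=\zeta^\gq(2s)\sum_{\gq\nmid\gh}\lambda_\pi(\gh^2)\nr\gh^{-s}.\]
This is the partial symmetric square $L$-function. For $\pi$ of weight $l$ and conductor $\go$ or $\gq$, it is entire and of polynomial growth in vertical strips \cite{GJ}. (For a CM form it is a product of two entire Hecke $L$-functions.) For $\pi\in\Pi(\gq)$, the function $q^s\gamma(s)L^\gq(s,\pi)$ is entire and invariant under $s\mapsto1-s$, where
\[\gamma(s)=D_F^{3s/2}(1-q^{-1-s})^{-1}\prod_{v\mid\infty}\Gamma_\RR(s+1)\Gamma_{\mathbb C}(s+l_v-1).\]
The convexity bound is $L^\gq(s,\pi)\lesssim Q^{1/2}$ for $\Re s\ge1/2$.

Put $J(y)=\prod_vJ_{l_v-1}(4\pi|y_v|)$. If $\xi\gk^2\gD^2=\gm\gn$ with integral $\gm,\gn,\gk$, set
\[S(\xi;\gn,\gk)=\sum_xe(x+\xi\bar x).\]
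Here $x$ runs over the generators of the module $\gn(\gk\gD)^{-1}/\gn\gD^{-1}$, and $\bar x\in\gn^{-1}\gk\gD$ satisfies $x\bar x\in1+\gk$.

\begin{thm}[{Trotabas \cite[\S\S1, 5, 6]{Tr}}]\label{Pet}
There are weights $\omega_\pi=c_\gq/L^\gq(1,\pi)$ with $c_\gq\asymp q^{-1}$, and a constant $C_0=C_0(F,l)$, such that for $\gq\nmid\gm$
\[\sum_{\pi\in\Pi(\gq)}\omega_\pi\lambda_\pi(\gm)\lambda_\pi(\gn)+\sum_\sigma\lambda_\sigma(\gm)c_\sigma(\gn)=\delta(\gm=\gn)+C_0\sum_{\gq\mid\gk}\sum_\xi\frac{S(\xi;\gn,\gk)}{\nr\gk}J(\sqrt\xi).\]
Here $\xi$ runs over the totally positive generators of $\gm\gn(\gk\gD)^{-2}$, $\sigma$ runs over the finitely many representations of weight $l$ and conductor $\go$, and $c_\sigma(\gn)\ll q^{-1}\nr\gn^\e$. Moreover $S(\xi;\gn,\gk)\ll\nr(\gm+\gn+\gk)^{1/2}\nr\gk^{1/2+\e}$, and
\begin{equation}\label{sls}
\sum_{\pi\in\Pi(\gq)}\omega_\pi\Big|\sum_{\nr\gn\le X}a_\gn\lambda_\pi(\gn)\Big|^2\ll(1+X/q)\|a\|_2^2.
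\end{equation}
\end{thm}

We have indexed the geometric terms of \cite{Tr} by the modulus $\gk$ and the argument of the Bessel function, and we have separated the oldforms. The old space of $\sigma$ is spanned by two forms of equal norm, with coefficients $\lambda_\sigma(\gn)$ and $q^{1/2}\lambda_\sigma(\gn\gq^{-1})$. Their normalized inner product is $\varrho=q^{1/2}\lambda_\sigma(\gq)/(q+1)$. So $c_\sigma(\gn)$ is a constant multiple of
\[\frac{\lambda_\sigma(\gn)-\varrho q^{1/2}\lambda_\sigma(\gn\gq^{-1})}{(q+1)(1-\varrho^2)},\]
which gives the stated bound.

Define the twisted moment, its main term and its remainder by
\begin{align*}
\cM_\gq(s,\gn)&=\sum_{\pi\in\Pi(\gq)}\omega_\pi L^\gq(s,\pi)\lambda_\pi(\gn),\\
\cM^0_\gq(s,\gn)&=\delta(\gn=\square,\ \gq\nmid\gn)\Big\{\frac{\zeta^\gq(2s)}{\nr\gn^{s/2}}+q^{1-2s}\frac{\gamma(1-s)}{\gamma(s)}\frac{\zeta^\gq(2-2s)}{\nr\gn^{(1-s)/2}}\Big\},
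\end{align*}
and $\cR_\gq=\cM_\gq-\cM_\gq^0$. The poles at $s=1/2$ cancel. Hence $\cR_\gq$ is holomorphic for $0<\Re s<2$, and $q^s\gamma(s)\cR_\gq(s,\gn)$ is invariant under $s\mapsto1-s$. For $\Re s=1/2$ and $\nr\gn\le Q^4$ we have $\cM^0_\gq(s,\gn)\lesssim\delta(\gn=\square)\nr\gn^{-1/4}$. Near $s=1/2$ this follows from the maximum principle on a circle of radius $1/\log Q$.

\begin{lem}\label{Weil}
For $\gq\nmid\gm$ we have
\begin{equation}\label{orth}
\sum_\pi\omega_\pi\lambda_\pi(\gm)\lambda_\pi(\gn)=\delta(\gm=\gn)+O(q^{-1}\nr(\gm\gn)^{1/4+\e}).
\end{equation}
For small $\e>0$ and $\Re s=3/2+\e$, we have $\cR_\gq(s,\gn)\lesssim Q^{-1}\nr\gn^{1/4+\e}$.
\end{lem}
\begin{proof}
Since $l_v\ge2$,
\[J(\sqrt\xi)\ll\prod_v\min(\xi_v^{1/2},1)\le\nr\xi^{1/4+\e}\prod_ve^{-|\log\xi_v|/5}.\]
By the unit theorem, the last product has bounded sum over the totally positive generators of an ideal. Also $\sum_{\gq\mid\gk}\nr(\gm+\gk)^{1/2}\nr\gk^{-1-\e}\ll q^{-1}\nr\gm^\e$. This proves \eqref{orth}, even with absolute values on the geometric side.

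Now take $\gm=\gh^2$ and sum over $\gh$. The diagonal gives the first term of $\cM^0_\gq$. The second term of $\cM_\gq^0$ satisfies the asserted bound, because $q^{1-2s}\zeta^\gq(2-2s)\lesssim Q^{-1}$.
\end{proof}

\subsection{Mean values of quadratic characters}
Put $\eta=1/\log Q$. Let $T\ge1$ and $T_0=T^{1/d_F}$. For $U=(U_v)$ with $U_v\in\{1,2,4,\dots\}$, put $|U|=\prod_vU_v$, $Z=T|U|$, and define the \emph{block}
\[\cB_U=\{t\in\go:\ U_v\le1+|t_v|/T_0<2U_v\text{ for all }v\}.\]
It has $O(Z)$ elements. Sums over $\Delta$ will run over the non-zero integers of the form $t^2-4n$, with $t,n\in\go$, that satisfy $\Delta_v\ll(T_0U_v)^2$ for all $v$. Let $\chi_\Delta$ be the primitive character of $F(\sqrt\Delta)/F$, possibly trivial, and let $\gf_\Delta$ be its conductor. For $\Re w=1/2+\eta$ and numbers $b_\gq\ll1$, put
\[L_\Delta=|L(w,\chi_\Delta)|,\qquad B_\Delta=1+\Big|\sum_{\gq\sim Q}b_\gq\chi_\Delta(\gq)q^{-w}\Big|,\]
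where the $L$-function has no archimedean factors.

\begin{lem}\label{quad}
Up to factors $Z^\e$, we have
\begin{enumerate}
\item[(a)] $\sum(1+L_\Delta^4)\lesssim Z^2$ and $\sum_{\gq^2\mid\Delta}L_\Delta^4\lesssim Z^2/Q^2$;
\item[(b)] $\sum L_\Delta^2B_\Delta^2\lesssim Z^2+QZ$;
\item[(c)] $\sum_{\gq\mid\Delta}L_\Delta^2\lesssim Z^2/Q+Z$;
\item[(d)] $\sum_{\nr\gf_\Delta\le Q}L_\Delta B_\Delta\lesssim ZQ^{1/2}$ and $\sum_{\nr\gf_\Delta>Q}B_\Delta^2\lesssim Z^2$.
\end{enumerate}
\end{lem}
\begin{proof}
We recall \cite[Theorem 1.1 and \S2]{GL}. There is a fixed ideal $\gc$, divisible by the dyadic primes, and there are quadratic characters $\chi_\ga$ indexed by the square-free $\ga$ prime to $\gc$. They are multiplicative in $\ga$, and the conductor of $\chi_\ga$ is $\ga$ times a divisor of $\gc$. With both sums restricted to such ideals,
\begin{equation}\label{qls}
\sum_{\nr\ga\le X}\Big|\sum_{\nr\gm\le M}x_\gm\chi_\ga(\gm)\Big|^2\ll(XM)^\e(X+M)\|x\|_2^2.
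\end{equation}
Every $\chi$ with $\chi^2=1$ is some $\chi_\ga$ times one of finitely many characters unramified outside $\gc\infty$. Summing over $\chi$ with conductor $\gf$ of norm in $(X/2,X]$, we claim that, up to factors $X^\e$,
\begin{gather*}
\sum_\chi(1+|L(w,\chi)|^4)\lesssim X,\qquad\sum_{\chi:\,\gq\mid\gf}|L(w,\chi)|^2\lesssim X/Q+X^{1/2},\\
\sum_\chi B^2\lesssim X+Q,\qquad\sum_\chi B^4\lesssim X+Q^2.
\end{gather*}
The last two follow by applying \eqref{qls} to the sum over $\gq$ and to its square.

For the first two we argue as in \cite[Theorem 2]{HB}. The approximate functional equation reduces $L(w,\chi)$ to polynomials $\sum x_\gm\chi(\gm)$ of length $X^{1/2+\e}|w|^{O(1)}$, with $x_\gm\ll\nr\gm^{-1/2}$ independent of $\chi$. In such a polynomial or its square, write $\gm=\gm_0\gm_1\gm_2^2$ with $\gm_0\mid\gc$ and $\gm_1$ square-free and prime to $\gc$. Sum over $\gm_0,\gm_2$ by the triangle inequality and apply \eqref{qls} to $\gm_1$. When $\gq\mid\gf$, first absorb $\chi_\gq$ into the coefficients, which replaces $X$ by $X/Q$ in \eqref{qls}. This proves the claim.

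Now $\Delta\go=\gf_\Delta\mathfrak g^2$ with $\mathfrak g$ integral. So $X\ll Z^2$, and each $\chi$ arises from $O(Z^{1+\e}X^{-1/2})$ values of $\Delta$. The condition $\gq^2\mid\Delta$ forces $\gq\mid\mathfrak g$. In that case the count is smaller by a factor $Q$, and $X\ll Z^2/Q^2$. All assertions follow from the claim and Cauchy's inequality, after summing over dyadic $X$. For instance, the contribution to (b) is $ZX^{-1/2}\cdot X^{1/2}(X+Q^2)^{1/2}$.
\end{proof}

\subsection{A formula of Zagier's type}
Fix integral representatives $\gb$ of the ideal classes. As $Q$ is large, $\gq\nmid2\gb\gD$. For an integral ideal $\gn$, consider the pairs $(n,\gb)$ with $n$ totally positive and $n\go=\gn\gb^2$. Let $\cN(\gn)$ contain one pair from each class modulo squares of units, chosen with $n_v\asymp\nr\gn^{1/d_F}$. This set has $O(1)$ elements. For $t\in\gb$ and $\gq\mid\gk$, put $\Delta=t^2-4n$ and
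\[\kappa(\gk)=\frac1{\nr\gk}\sum_{\substack{u\in\gb/\gb\gk\\u\notin\gq}}\sum_{x_0}e(x_0(u^2+tu+n)),\]
where $x_0$ runs over the generators of $(\gb^2\gk\gD)^{-1}/(\gb^2\gD)^{-1}$. Define
\[Z_\gq(w;t,n)=\zeta^\gq(2w)\sum_{\gq\mid\gk}\frac{\kappa(\gk)}{\nr\gk^w},\qquad I(w;t,n)=\int_{F\otimes\RR}J(y\sqrt n)\,\nr y^{-w}e(-ty)\,dy.\]

\begin{lem}\label{local}
For $\Re w\ge1+\e$ the series $Z_\gq$ converges absolutely and is $O_\e(1/Q)$. If $\Delta\ne0$, then $Z_\gq=L(w,\chi_\Delta)E_\gq(w)$, where $E_\gq$ is holomorphic for $\Re w\ge1/2$ and satisfies there
\begin{align}
E_\gq&\ll\nr\Delta^\e\,(Q^{-1/2}+\delta(\gq^2\mid\Delta)),\label{E1}\\
E_\gq&\ll\nr\Delta^\e\,Q^{-1/2}(Q^{-1}+\delta(\gq\mid t))&&\text{if }\gq\mid\gn,\label{E2}\\
E_\gq&=E\cdot(\chi_\Delta(\gq)q^{-w}+O(Q^{-1}))&&\text{if }\gq\nmid\gn\Delta.\label{E3}
\end{align}
Here $E\ll\nr\Delta^\e$ is independent of $\gq$.
\end{lem}
\begin{proof}
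The sum over $x_0$ is a Ramanujan sum. Hence $\kappa(\gk)$ is the product over $\gp^j\|\gk$ of $\rho_j-\rho_{j-1}$. For $\gp\ne\gq$, $\rho_j$ counts the roots modulo $\gp^j$ of the monic polynomial obtained from $u^2+tu+n$ by rescaling with a local generator of $\gb$. For $\gp=\gq$ only unit roots are counted, and $\rho_0=1-1/q$.

Let $m\le\operatorname{ord}_\gp\Delta$ be the valuation of the discriminant of this polynomial. A root modulo $\gp^j$ differs from one of the two roots in $\overline{F_\gp}$ by an element of valuation at least $\max(j/2,j-m/2)$. Therefore
\[\rho_j\le2\,\nr\gp^{\lfloor\min(j,m)/2\rfloor}.\]
This proves the first assertion. It also shows that, for $\Re w\ge1/2$, the local series is $O(m+1)$, and that its terms with $j\ge1$ contribute $O(\nr\gp^{-1/2})$ if $m\le1$.

If $\gp\nmid\gq\Delta$, Hensel's lemma gives $\rho_j=1+\chi_\Delta(\gp)$ for $j\ge1$. The factor of $Z_\gq$ at $\gp$ is then that of $L(w,\chi_\Delta)$. This proves \eqref{E1}. Finally, the series at $\gq$ equals $(q^{-1}-\delta(\gq\mid t))q^{-w}$ if $\gq\mid\gn$, and $(\chi_\Delta(\gq)+q^{-1})q^{-w}$ if $\gq\nmid\gn\Delta$. This gives \eqref{E2} and \eqref{E3}.
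\end{proof}

For $\Re s=1/2$ put
\[H_\gq(w)=q^{w-s}\frac{\gamma(w)}{\gamma(s)}\Big(\frac{e^{(w-s)^2}}{w-s}+\frac{e^{(w-1+s)^2}}{w-1+s}\Big).\]
On the vertical lines used below, Stirling's formula gives
\[H_\gq(w)\lesssim Q^{\Re w-1/2}(e^{-|\Im(w-s)|}+e^{-|\Im(w+s)|}).\]

\begin{prop}\label{Zag}
Let $\Re s=1/2$ and $\nr\gn\asymp T^2$ with $T\le Q^2$. There is a constant $C_1$ such that
\[\cR_\gq(s,\gn)=C_1\sum_{(n,\gb)\in\cN(\gn)}\int_{(1/2+\eta)}\nr(\gb\gD)^{1-w}H_\gq(w)\sum_tI(w;t,n)Z_\gq(w;t,n)\,dw+\cR'.\]
Here $t\in\gb$ runs over the blocks with $|U|\le Q^{100}$, subject to $\Delta\ne0$, and
\begin{equation}\label{Ibound}
\cR'\lesssim Q^{-1}+\delta(\gn=\square)Q^{-1/2},\qquad I(w;t,n)\lesssim T^{-1/2}|U|^{-3/2}\quad(t\in\cB_U).
\end{equation}
\end{prop}
\begin{proof}
By continuity we may assume $s\ne1/2$. The functional equation gives
\[L^\gq(s,\pi)=\frac1{2\pi i}\int_{(2)}L^\gq(w,\pi)H_\gq(w)\,dw.\]
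Insert the Dirichlet series and apply Theorem \ref{Pet}. All sums converge absolutely, by the proof of Lemma \ref{Weil}.

In the old terms we move to $\Re w=1/2+\eta$, and they are $\lesssim Q^{-1}$. In the diagonal term we move to $\Re w=0$. Since $H_\gq(1/2)=0$, the only poles are $w=s$ and $w=1-s$. They give $\cM^0_\gq(s,\gn)$, and the remaining integral is $\lesssim\delta(\gn=\square)Q^{-1/2}$.

In the Kloosterman terms, write $\xi=ny^2$ and $\gh=y\gb\gk\gD$. The pair $(n,\gb)\in\cN(\gn)$ is unique, and $y\in(\gb\gk\gD)^{-1}$ is unique up to sign. The function $\delta(\gq\nmid\gh)S(ny^2;\gn,\gk)$ of $y$ is periodic modulo $(\gb\gD)^{-1}$, whose dual lattice is $\gb$. The substitutions $x=nx_0$ and $y=x_0u$ give
\begin{equation}\label{FT}
\sum_{y\bmod(\gb\gD)^{-1}}\delta(\gq\nmid\gh)S(ny^2;\gn,\gk)e(ty)=\nr\gk\,\kappa(\gk).
\end{equation}

Choose a smooth dyadic partition of unity in each $y_v$. The piece $U_v=1$ is supported on $T_0|y_v|\gg1$, and the piece $U_v\ge2$ on $T_0|y_v|\asymp U_v^{-1}$. Let $I_U$ be the corresponding part of $I$. All derivatives of $J_{l_v-1}(x)$ are $O(x^{-1/2})$ at infinity, and this function is entire and vanishes at $0$. So for $1/2+\eta\le\Re w\le2$ and any $A$, integration by parts gives
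\[I_U(w;t,n)\lesssim_A|U|^{-1}Z^{\Re w-1}\prod_v\Big(1+\frac{|t_v|}{T_0U_v}\Big)^{-A}.\]
For $\Re w\le3/2$ it follows that
\begin{equation}\label{sumU}
\sum_U|I_U(w;t,n)|\lesssim T^{\Re w-1}\prod_v(1+|t_v|/T_0)^{\Re w-2}.
\end{equation}
Apply Poisson summation to each piece, using \eqref{FT}. The Kloosterman terms become
\[C_1\sum_{(n,\gb)}\sum_U\sum_{t\in\gb}\int_{(2)}\nr(\gb\gD)^{1-w}H_\gq(w)I_U(w;t,n)Z_\gq(w;t,n)\,dw.\]
There are at most two $t$ with $\Delta=0$, and they occur only if $\gn=\square$. On $\Re w=1+\e$ they contribute $\lesssim Q^{-1/2}$.

For the other $t$ we move to $\Re w=1/2+\eta$. We cross at most a simple pole at $w=1$, and only if $\Delta$ is a square. In that case $(t+\sqrt\Delta)/2$ divides $n$, so a block contains $O(Z^\e)$ such $t$. By \eqref{sumU} the residues converge absolutely, and summing over $U$ first produces the factor $I(1;t,n)$. This factor is zero. Indeed, $J_{l_v-1}(4\pi y\sqrt{n_v})/y$ is even and entire of exponential type $4\pi\sqrt{n_v}$, while $|t_v|>2\sqrt{n_v}$.

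On the new line, H\"older's inequality and Lemma \ref{quad}(a) give $\sum_{t\in\cB_U}L_\Delta\lesssim Z^{5/4+\e}$. By \eqref{sumU} everything converges absolutely, so we may reassemble $I=\sum_UI_U$. The same bounds show that the blocks with $|U|>Q^{100}$ contribute $\lesssim Q^{-1}$. The estimate for $I$ is \eqref{sumU}.
\end{proof}

The number of blocks is $\lesssim1$. By the triangle inequality, the estimates below therefore need only be proved for one $w$, one block and one dyadic range $\nr\gn\asymp T^2$. In sums over $\gq$, the factor $H_\gq(w)$ divided by its majorant is absorbed into $b_\gq$.

\subsection{Quantitative estimates on the critical line}
Let $1\le T\le Q^2$ and $P\ge1$. Consider a sequence $a=(a_\gn)$, independent of $\gq$, with
\begin{equation}\label{adm}
a_\gn=0\ \ (\nr\gn>T^2),\qquad\|a\|_2\le1,\qquad\|a\|_1\le P^{1/2}.
\end{equation}
Put $\cR_\gq(s,a)=\sum_{\gq\nmid\gn}a_\gn\cR_\gq(s,\gn)$.

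\begin{prop}\label{crit}
For $\Re s=1/2$ we have
\begin{align}
\cR_\gq(s,a)&\lesssim Q^{-1/2}T^{1/2}P^{1/4}(T+P)^{1/4},\label{R1}\\
Q^{-1}\sum_{\gq\sim Q}|\cR_\gq(s,a)|&\lesssim Q^{-1}(T+P)^{1/2}(T+Q)^{1/2}.\label{R2}
\end{align}
If moreover $|a_\gn|\le\nr\gn^{-1/2}$ and $T\le Q^{9/14}$, then
\begin{equation}\label{R3}
Q^{-1}\sum_{\gq\sim Q}|\cR_\gq(s,a)|\lesssim(TQ^{-9/14})^{1/2}.
\end{equation}
\end{prop}
\begin{proof}
The terms $\cR'$ contribute $\lesssim(P/Q)^{1/2}$ in general, and $\lesssim T/Q+Q^{-1/2}$ in the last case. Both are acceptable.

Let $R(\Delta)$ be the sum of $|a_\gn|$ over all $\gn$, $(n,\gb)\in\cN(\gn)$ and $t\in\cB_U$ with $t^2-4n=\Delta$. Then
\begin{equation}\label{mult}
\sum_\Delta R(\Delta)\ll Z\|a\|_1,\qquad\sum_\Delta R(\Delta)^2\lesssim Z\|a\|_2^2+\|a\|_1^2.
\end{equation}
Indeed, $(t_1-t_2)(t_1+t_2)=4(n_1-n_2)$ has $O(Z)$ solutions in the block if $n_1=n_2$, and $\lesssim1$ solutions otherwise. Also each $n$ belongs to $O(1)$ ideals $\gn$.

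By \eqref{E1} and Lemma \ref{quad}(a), $Z_\gq$ has a majorant depending only on $\Delta$ whose fourth powers sum to $\lesssim Z^2/Q^2$. H\"older's inequality with exponents $2,4,4$ bounds the contribution of the block by
\[T^{-1/2}|U|^{-3/2}(ZP^{1/2})^{1/2}(Z+P)^{1/4}(Z/Q)^{1/2}.\]
This is largest for $|U|=1$, which proves \eqref{R1}.

Next write $\sum|\cR_\gq|=\sum b_\gq\cR_\gq$ with $|b_\gq|=1$. Only $O(1)$ primes $\gq\sim Q$ divide $\gn\Delta$. So \eqref{E1} and \eqref{E3} give
\begin{equation}\label{G}
\sum_{\gq\nmid\gn}b_\gq Z_\gq(w;t,n)\lesssim L_\Delta B_\Delta.
\end{equation}
The block thus contributes $\lesssim Q^{-1}T^{-1/2}|U|^{-3/2}\sum R(\Delta)L_\Delta B_\Delta$ to the average. By Cauchy's inequality and Lemma \ref{quad}(b), this is
\begin{equation}\label{block}
\lesssim Q^{-1}T^{-1/2}|U|^{-3/2}(Z+P)^{1/2}(Z^2+QZ)^{1/2}.
\end{equation}
Again $|U|=1$ is the worst case, and \eqref{R2} follows.

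For \eqref{R3} we may take $P\ll T^2$. If $|U|>Q^{1/7}$, then \eqref{block} is
\[\ll(T/Q)^{1/2}+T^{3/2}/Q+TQ^{-9/14}.\]
Suppose $|U|\le Q^{1/7}$. Given $\Delta$, each $t_v^2$ lies in an interval of length $O(T_0^2)$. So there are $O(T)$ values of $t$, and $R(\Delta)\ll1$. Lemma \ref{quad}(a), (d) and H\"older's inequality give
\[\sum R(\Delta)L_\Delta B_\Delta\lesssim ZQ^{1/2}+(ZT)^{1/4}\cdot Z^{1/2}\cdot Z.\]
The block then contributes $\lesssim(T/Q)^{1/2}+(TQ^{-9/14})^{3/2}$. This proves \eqref{R3}.
\end{proof}

\subsection{The second moment}
Write $\mathbf n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, $\mathbf a(y)=\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$ and $\mathbf K=\mathrm{SO}(2)^{d_F}\times\mathrm{GL}_2(\hat\go)$. Let $\varphi_\pi$ be the newvector whose Whittaker function at $\mathbf a(y)$ is
\[\frac{\lambda_\pi(y\gD)}{\nr(y\gD)^{1/2}}\prod_{v\mid\infty}\delta(y_v>0)y_v^{l_v/2}e^{-2\pi y_v}.\]
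Put $\Phi_\gq=\sum_\pi\omega_\pi L^\gq(s,\pi)\varphi_\pi$. Its mass above height $Y$ is
\[\cH_\gq(s,Y)=(q+1)\int_{\mathbf K}\int_{\substack{F^\times\backslash\Ad^\times\\|y|\ge Y}}\int_{F\backslash\Ad}|\Phi_\gq(\mathbf n(x)\mathbf a(y)k)|^2\,dx\,\frac{d^\times y}{|y|}\,dk.\]

\begin{prop}\label{second}
For $\Re s=1/2$ and $1\ll Y\le Q$ we have
\[\sum_{\pi\in\Pi(\gq)}\omega_\pi|L^\gq(s,\pi)|^2\lesssim1,\qquad\sum_{\gq\sim Q}\cH_\gq(s,Y)\lesssim QY^{-1/2}.\]
\end{prop}
\begin{proof}
For a fixed Haar measure, the Rankin--Selberg formula gives $\|\varphi_\pi\|^2\asymp L^\gq(1,\pi)\asymp(q\omega_\pi)^{-1}$. A Siegel set covers the automorphic quotient. So the second moment is $\ll\cH_\gq(s,Y_0)$ for a constant $Y_0>0$.

The cosets of $\mathbf K$ modulo $\mathbf K_0(\gq)$ are represented at $\gq$ by the identity and by $\mathbf n(j)\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $j\in\go/\gq$. Modulo the centre, $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is $\mathbf a(\varpi_\gq)$ times the Atkin--Lehner element, where $\varpi_\gq$ is a uniformizer. The Atkin--Lehner element acts on $\varphi_\pi$ by $-q^{1/2}\lambda_\pi(\gq)$. Parseval's identity in $x$ and unfolding in $y$ therefore give, for any $A$,
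\[\cH_\gq(s,Y)\ll_A\sum_\gn\frac{|\cM_\gq(s,\gn)|^2}{(1+Y\nr\gn)^A}+q\sum_\gn\frac{|\cM_\gq(s,\gn\gq)|^2}{(1+Y\nr\gn/q)^A}.\]
By convexity we may truncate the two sums at $Y\nr\gn\le Q^\e$ and $Y\nr\gn\le Q^{1+\e}$. The first is then $\lesssim Y^{-1}$ by \eqref{R1}. For $X\lesssim Q$ put
\[S_\gq=q\sum_{\nr\gn\asymp X}|\cM_\gq(s,\gn\gq)|^2.\]
It remains to show that $S_\gq\lesssim1$ and $Q^{-1}\sum_\gq S_\gq\lesssim(X/Q)^{1/2}$.

Apply Proposition \ref{Zag} to $\gn\gq$ with $T^2=XQ$, so that $X\lesssim T\lesssim Q$. There is no main term, and $\cR'$ contributes $\lesssim(X/Q)^{1/2}$ to $S_\gq$. By \eqref{E2}, a block contributes
\[\lesssim T^{-1}|U|^{-3}\sum_n\Big(\sum_{t\in\cB_U}(Q^{-1}+\delta(\gq\mid t))L_\Delta\Big)^2.\]
For the part with $Q^{-1}$, use Cauchy's inequality twice, together with \eqref{mult} for the indicator function of the ideals $\gn\gq$. We obtain
\[Q^{-2}T^{-1}|U|^{-3}\cdot Z\cdot(ZX)^{1/2}\cdot Z\le(X/Q)^{5/4}.\]

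In the part with $\gq\mid t$ there are $\ll1+Z/Q\lesssim|U|$ values of $t$. Moreover $\Delta$ determines $n$ modulo $\gq^2$, and $n$ lies in a box of volume $\lesssim Q^2$. Each $\Delta$ thus occurs $\lesssim1$ times, and this part is
\[\lesssim T^{-1}|U|^{-2}\sum_{\gq\mid\Delta}L_\Delta^2.\]
This is $\lesssim1$ by Lemma \ref{quad}(c). Each $\Delta$ has $O(1)$ prime factors $\gq\sim Q$. So by Lemma \ref{quad}(a), its sum over $\gq$ is $\lesssim T=Q(X/Q)^{1/2}$.
\end{proof}

For $a$ as in \eqref{adm}, the bounds \eqref{sls} and \eqref{orth} give
\[\sum_\pi\omega_\pi\Big|\sum_{\gq\nmid\gn}a_\gn\lambda_\pi(\gn)\Big|^2\lesssim1+\frac{\min(T^2,PT)}Q.\]
Also $\sum|a_\gn\cM_\gq^0(s,\gn)|\lesssim1$. Cauchy's inequality and Proposition \ref{second} now yield
\begin{equation}\label{R4}
\cR_\gq(s,a)\lesssim1+Q^{-1/2}\min(T,(PT)^{1/2})\qquad(\Re s=1/2).
\end{equation}

\section{Weighted one-level densities}\label{sec3}

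\subsection{The remainder and the main term}
Let $\beta>0$, $P\asymp Q^{r\beta}$ and $T=P^{r/2}$. In the ranges of both theorems $r^2\beta<3$, so $T\le Q^{3/2}$. Put
\[\cR^*_\gq(a)=\max_{z_0\le z\le1}|\cR_\gq(\tfrac{1+z}2,a)|.\]

\begin{prop}\label{saving}
Assume \eqref{adm}. If $r=1$, assume also $|a_\gn|\le\nr\gn^{-1/2}$. There is $\delta_1>0$, independent of $a$, such that
\[\cR^*_\gq(a)\ll Q^{-\delta_1}\quad\text{if }\beta<\beta_A,\qquad\sum_{\gq\sim Q}\cR_\gq^*(a)\ll Q^{1-2\delta_1}\quad\text{if }\beta<\beta_B.\]
\end{prop}
\begin{proof}
Put $V=(PT)^{1/2}=P^{(r+2)/4}$. By Lemma \ref{Weil}, $\cR_\gq(s,a)\lesssim T^{2\e}V/Q$ on $\Re s=3/2+\e$. Suppose that $\cR_\gq$, or the average $Q^{-1}\sum|\cR_\gq|$, is $\lesssim M$ on the critical line. Apply the Phragm\'en--Lindel\"of principle to $\cR_\gq$, or to $Q^{-1}\sum b_\gq\cR_\gq$ with fixed $b_\gq$. On $\Re s=(1+z)/2$ the same quantity is then
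\begin{equation}\label{PL}
\lesssim M^{1-z/2}(V/Q)^{z/2}.
\end{equation}
We check that this saves a fixed power of $Q$ for $z_0\le z\le1$.

Let $\beta<\beta_A$ and $z_0=0$. By \eqref{R1} we may take $M=Q^{-1/2}P^{(3r+2)/8}$ for $r\ge2$, and $M=Q^{-1/2}P^{3/4}$ for $r=1$. Both $M$ and $V/Q$ save a power.

Let $\beta<\beta_A$ and $z_0>0$. By \eqref{R4}, the bound \eqref{PL} is
\[\ll(V/Q)^{z/2}+Q^{-(2+z)/4}\times\begin{cases}P^{(r+2)/4}&(r\ge2),\\P^{(4+z)/8}&(r=1).\end{cases}\]
Each term saves a power, by the definition of $\beta_A$.

Let $\beta<\beta_B$ and $r\ge2$. Then $P\le T$, so \eqref{R2} gives $M=(T/Q)^{1/2}+T/Q$. The quantity
\[\Xi=(T/Q)^{1-z/2}(V/Q)^{z/2}=P^{r/2-(r-2)z/8}/Q\]
saves a power. Since $V\le T$, we have $V/Q\le\Xi\le1$. Hence \eqref{PL} is $\ll\Xi^{1/2}$.

For $r=1$ and $\beta<9/7$, use \eqref{R3} and $V=P^{3/4}$. For $r=1$, $F=\QQ$ and $\beta<2$, interpolate instead between the two bounds of Proposition \ref{circle}.

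To pass to the maximum over $z$, apply Cauchy's formula on a rectangle at distance $\eta$ from the segment $[\frac{1+z_0}2,1]$. This costs $O(\log Q)$. If $z_0=0$, use the functional equation of $\cR_\gq$ on the part of the rectangle with $\Re s<1/2$.
\end{proof}

Taking $T=P=1$ in \eqref{R1} and \eqref{PL}, we also obtain
\begin{equation}\label{mass}
\cR_\gq(s,\go)\lesssim Q^{-1/2}\qquad(1/2\le s\le1).
\end{equation}

\begin{lem}\label{mainterm}
Let $s=(1+z)/2$ with $0\le z\le1$, and put $\theta=z\log q$. Then $\cM^0_\gq(s,\go)\gg1$. If $\gq\nmid\gh$ and $h=\nr\gh\le q^{3/2}$, then
\[\frac{\cM^0_\gq(s,\gh^2)}{\cM^0_\gq(s,\go)}=h^{-1/2}\Big\{K_\theta\Big(\frac{\log h}{2\log q}\Big)+O\Big(\frac1{\log q}\Big)\Big\}.\]
\end{lem}
\begin{proof}
By continuity assume $z>0$. Uniformly in $\gq$,
\[g:=-\frac{\gamma(1-s)\zeta^\gq(1-z)}{\gamma(s)\zeta^\gq(1+z)}=1+O(z).\]
We have
\[\cM^0_\gq(s,\gh^2)=\zeta^\gq(1+z)h^{-1/2}(h^{-z/2}-gq^{-z}h^{z/2}).\]
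Replacing $g$ by $1$ changes the last bracket by $O(ze^{-\theta/4})=O((1-e^{-\theta})/\log q)$. In particular $\cM_\gq^0(s,\go)\asymp(1-q^{-z})/z\gg1$. It remains to note that $K_\theta(u)=(e^{-\theta u}-e^{-\theta(1-u)})/(1-e^{-\theta})$, and that $|K_\theta(u)|\le1$, for $0\le u\le1$.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Choose $\beta$ below the stated radius with $\operatorname{supp}\hat\phi\subset[-\beta,\beta]$. Put $P=(c(l,r)(2Q)^r)^\beta$ and $s=(1+z)/2$. The weights $w_\pi$ are proportional to $\omega_\pi L^\gq(s,\pi)$. The total mass of the latter is $\gg1$, by \eqref{mass} and Lemma \ref{mainterm}.

The explicit formula for $L(s,\Sym^r(\pi))$ reads
\[D(\Sym^r(\pi),\phi)=A_\gq-\frac2{\log\cQ}\sum_{\nr\gp^\nu\le P}\Lambda_\pi(\gp^\nu)\frac{\log\nr\gp}{\nr\gp^{\nu/2}}\hat\phi\Big(\frac{\nu\log\nr\gp}{\log\cQ}\Big).\]
Here $A_\gq=\hat\phi(0)+O(1/\log q)$ is independent of $\pi$, and $\Lambda_\pi(\gp^\nu)$ is the $\nu$th power sum of the local parameters. Since the weights are not known to be non-negative, we keep all prime powers.

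The terms with $\gp=\gq$ are $O(1/q)$. By convexity their weighted average is $\lesssim Q^{-1/2}$. For $\gp\ne\gq$, with Satake parameter $\alpha$, we have $\alpha^j+\alpha^{-j}=\lambda_\pi(\gp^j)-\lambda_\pi(\gp^{j-2})$ for $j\ge1$, where $\lambda_\pi(\gp^{-1})=0$. Hence
\[\Lambda_\pi(\gp^\nu)=\sum_{i=0}^r\alpha^{\nu(r-2i)}=\sum_{j=0}^{\nu r}c_{\nu,j}\lambda_\pi(\gp^j),\]
with $\sum_j|c_{\nu,j}|\le r+1$, $c_{1,j}=\delta(j=r)$ and $c_{2,0}=(-1)^r$. The weighted average of $\lambda_\pi(\gp^j)$ is $\cM_\gq(s,\gp^j)/\cM_\gq(s,\go)$. It equals $1$ for $j=0$. For $j\ge1$ we split the numerator as $\cM^0_\gq+\cR_\gq$.

We first treat $\cR_\gq$. For real $y$, define a sequence on prime powers by
\[a_{\gp^j}(y)=\sum_{\nu:\ \nr\gp^\nu\le P}c_{\nu,j}\,\nr\gp^{-\nu/2-i\nu y}\log\nr\gp\qquad(j\ge1).\]
It is independent of $\gq$. After division by a constant multiple of $\log Q$, it satisfies the hypotheses of Proposition \ref{saving}. Moreover
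\[\hat\phi\Big(\frac{\nu\log\nr\gp}{\log\cQ}\Big)=\frac{\log\cQ}{2\pi}\int_\RR\phi\Big(\frac{y\log\cQ}{2\pi}\Big)\nr\gp^{-i\nu y}\,dy.\]
So the contribution of $\cR_\gq$ is $\ll\int(1+y^2)^{-1}\cR^*_\gq(a(y))\,dy$, uniformly in $z\in[z_0,1]$. If $\beta<\beta_A$, this is $O(Q^{-\delta_1}\log Q)$ for every $\gq\sim Q$. If $\beta<\beta_B$, the same bound holds for all but $O(Q^{1-\delta_1})$ primes $\gq\sim Q$, by Markov's inequality. The exceptional set is the union of these primes over dyadic $Q$.

In the remaining terms, \eqref{mass} lets us replace the denominator by $\cM^0_\gq(s,\go)$. By Lemma \ref{mainterm}, only even $j$ contribute, and the ratio is $O(\nr\gp^{-j/4})$. All pairs $(\nu,j)$ other than $(2,0)$ and $(1,2)$ thus give a convergent series, and contribute $O(1/\log q)$.

For these two pairs we use $\sum_{\nr\gp\le x}\log\nr\gp/\nr\gp=\log x+O(1)$ and partial summation. The pair $(2,0)$ gives $\frac{(-1)^{r+1}}2\phi(0)+O(1/\log q)$. The pair $(1,2)$ occurs only for $r=2$. Then $\log\cQ=2\log q+O(1)$, and up to $O(1/\log q)$ this pair gives
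\begin{multline*}
-\frac1{\log q}\sum_\gp\frac{\log\nr\gp}{\nr\gp}\,(K_\theta\hat\phi)\Big(\frac{\log\nr\gp}{2\log q}\Big)\\
=-2\int_0^\infty K_\theta(u)\hat\phi(u)\,du+O\Big(\frac1{\log q}\Big).
\end{multline*}
The error is uniform in $\theta$, since $K_\theta$ is monotonic and bounded by $1$ on $[0,1]$. This proves \eqref{main}.\qed

\appendix
\section{The remainder on average over rational prime levels}\label{app}

Here $F=\QQ$ and $l=k$. We prove the estimate used above for $r=1$.

\begin{prop}\label{circle}
Let $T\le Q/2$, and let $a$ be supported on $n\le T^2$ with $\|a\|_2\le1$. Then
\[Q^{-1}\sum_{q\sim Q}|\cR_q(s,a)|\lesssim\begin{cases}(T/Q)^{1/4}&(\Re s=1/2),\\1&(\Re s=3/2).\end{cases}\]
\end{prop}

We may assume that $a$ is supported in $[N,2N]$ with $N=T^2$. We may also drop the condition $q\nmid n$. Indeed, if $q\mid n$, then $\lambda_f(n)\lesssim Q^{-1/2}$. So $\cR_q(s,n)\lesssim Q^{-1/2}$, by Proposition \ref{second} or by absolute convergence, and each $n$ has $O(1)$ such prime factors.

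Fix $|b_q|\le1$. Let $P_q=\sum_f\omega_fL^q(s,f)f$ be the classical cusp form attached to $\Phi_q$, and put
\[\Psi(\tau)=\sum_{q\sim Q}b_qP_q(\tau)=\sum_{n\ge1}m(n)n^{(k-1)/2}e^{2\pi in\tau}.\]
Thus $m(n)=\sum b_q\cM_q(s,n)$. Put also $m_0(n)=\sum b_q\cM_q^0(s,n)$. For $\tau=x+iy$ let $\hgt(\tau)=\max_{g\in\mathrm{SL}_2(\ZZ)}\Im g\tau$.

\subsection{Mass at large height}

\begin{lem}\label{height}
For any $s$ and any $Y\ge\sqrt3/2$,
\[\int_{1/N}^\infty\int_0^1\delta(\hgt(\tau)\ge Y)|\Psi(\tau)|^2y^{k-2}\,dx\,dy\lesssim Q\sum_{q\sim Q}\cH_q(s,Y).\]
\end{lem}
\begin{proof}
Let $(c,d)$ run over the coprime pairs, up to sign, with $|cd|\le N$. The dual form of Young's inequality \cite[Theorem 1.3]{Yo} states that
\[\sum_{cd\ne0}\Big|\sum_{q\le2Q}\ \sum_{\chi\text{ primitive mod }q}x_\chi\chi(c)\bar\chi(d)\Big|^2\ll(Q^2+N)^{1+\e}\|x\|_2^2.\]
We claim that, for functions $\psi_q$ on $\mathbb P^1(\mathbb F_q)$ whose values sum to zero,
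\begin{equation}\label{proj}
\sum_{(c,d)}\Big|\sum_{q\sim Q}\psi_q(c:d)\Big|^2\lesssim Q\sum_{q\sim Q}\|\psi_q\|_2^2,
\end{equation}
where the norm is taken with the counting measure. For the two pairs with $cd=0$ this is Cauchy's inequality. For the others, expand $\psi_q$ on $\mathbb F_q^\times$ in characters. Young's inequality handles the non-trivial characters. As $\psi_q$ has sum zero, what remains is $\ll\|\psi_q\|_2(\delta(q\mid cd)+Q^{-1})$. The last bracket has sum $O(1)$ over $q$ and sum $\lesssim N/Q$ over $(c,d)$. Cauchy's inequality gives \eqref{proj}.

Tile the strip $0\le x\le1$ by translates $g\mathcal F$ of the standard fundamental domain, indexed by the bottom row $(c,d)$ of $g$. For $\tau\in\mathcal F$ we have $\hgt(g\tau)=y$ and $|c\tau+d|^2\ge|cd|y$. So $\Im g\tau\ge1/N$ implies $|cd|\le N$.

The value $(P_q|_kg)(\tau)$ depends only on $(c:d)\in\mathbb P^1(\mathbb F_q)$. These values sum to zero, because newforms have trace zero to level one. Apply \eqref{proj} for each $\tau$, and integrate over the part of $\mathcal F$ with $y\ge Y$.
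\end{proof}

On $\Re s=3/2$ we have $\cH_q(s,\sqrt3/2)\ll\sum_f\omega_f|L^q(s,f)|^2\ll1$. The lemma and Parseval's identity then give $\sum_{n\le2N}|m(n)|^2\lesssim Q^2$. Also $m_0(h^2)\lesssim Qh^{-3/2}+h^{1/2}$, so $m_0$ satisfies the same bound. This proves the second case of Proposition \ref{circle}.

From now on $\Re s=1/2$. Fix a smooth function $v$ supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. Put
\[\varphi(x)=\sum_nv(n/N)m(n)e(nx),\]
and define $\varphi_0$ likewise from $m_0$. Put $Y=Q/T$. By Cauchy's inequality and Parseval's identity, it suffices to prove
\begin{equation}\label{goal}
\int_0^1|\varphi-\varphi_0|^2\,dx\lesssim Q^2Y^{-1/2}.
\end{equation}
The major arcs are $\mathfrak M=\{x\in[0,1]:\hgt(x+i/N)\ge Y\}$. Thus $x\in\mathfrak M$ if and only if
\begin{equation}\label{arcs}
(cx+d)^2+c^2/N^2\le1/(NY)
\end{equation}
for some coprime $c\ge1$ and $d$. In particular $\mathfrak M$ has measure $O(1/Y)$.

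\subsection{Major arcs}
The sequence $m_0$ is supported on squares, and is $\lesssim QT^{-1/2}$ for $n\asymp N$. The divisor bound gives $\|\varphi_0\|_4^2\lesssim Q^2$. Hence $\int_{\mathfrak M}|\varphi_0|^2\lesssim Q^2Y^{-1/2}$.

For $1\le y\le2$, write $v(u)=u^{(k-1)/2}e^{-2\pi uy}\int v_y(\xi)e(u\xi)\,d\xi$, where the functions $v_y$ are uniformly Schwartz. Then
\[\varphi(x)=N^{(1-k)/2}\int_1^2\int_\RR v_y(\xi)\,\Psi\Big(x+\frac{\xi+iy}N\Big)\,d\xi\,dy.\]
The function $\log\hgt$ is $1$-Lipschitz for the hyperbolic metric. So for $x\in\mathfrak M$ the argument of $\Psi$ has height $\gg Y/(1+\xi^2)$, and its height is always at least $\sqrt3/2$. Cauchy's inequality, Lemma \ref{height} and Proposition \ref{second} now give $\int_{\mathfrak M}|\varphi|^2\lesssim Q^2Y^{-1/2}$.

\subsection{Minor arcs}
We apply Proposition \ref{Zag} to $m-m_0$. The terms $\cR'$ contribute $\lesssim N+QT\ll Q^2/Y$ to \eqref{goal}.

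Define $Z_q(w;\Delta)$ by the Euler product in the proof of Lemma \ref{local}, but counting all roots at $q$ when $j\ge1$. It depends only on $\Delta$, and it equals $Z_q(w;t,n)$ when $q\nmid n$. It satisfies \eqref{E1}, and it satisfies \eqref{E3} whenever $q\nmid\Delta$.

If $q\mid n$, then $q^2\nmid\Delta$ because $n<q^2$. So both series are $\lesssim Q^{-1/2}L_\Delta$. Each $\Delta$ arises from $O(T)$ pairs $(t,n)$. Replacing $Z_q(w;t,n)$ by $Z_q(w;\Delta)$ in a block therefore costs
\[\lesssim Q^{-1}T^{-1}U^{-3}\sum_n\Big(\sum_{t\in\cB_U}L_\Delta\Big)^2\lesssim Q^{-1}T^{-1}U^{-3}\cdot Z\cdot TZ^2=T^3/Q\]
in \eqref{goal}, which is acceptable.

Put $G(\Delta)=\sum_qb_qZ_q(w;\Delta)$. As in \eqref{G}, $G(\Delta)\lesssim L_\Delta B_\Delta$. So $\sum|G(\Delta)|^2\lesssim Z^2+QZ$. Fix the parity of $t$, which fixes $\Delta$ modulo $4$. We must estimate
\[\Sigma(x)=\sum_{t\in\cB_U}\sum_{\Delta\ne0}g(t,\Delta)G(\Delta)e\Big(x\frac{t^2-\Delta}4\Big),\]
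where $g(t,\Delta)=\psi(t)v(n/N)I(w;t,n)$ and $n=(t^2-\Delta)/4$. Here $\psi$ is a smooth cutoff equal to $1$ on $\cB_U$, supported where $1+|t|/T\asymp U$, with $\psi'\ll1/Z$. We now regard $t$ as a real variable in $g$.

Put $H=T/U$. For fixed $\Delta$, the support of $g$ has measure $O(H)$. We claim that
\begin{equation}\label{smooth}
\tilde g:=g+H\partial_tg\lesssim T^{-1/2}U^{-3/2}.
\end{equation}
Write $I=(4\pi\sqrt n)^{w-1}I_0(u)$, where $u=t/(2\sqrt n)\ne\pm1$ and
\[I_0(u)=\int_\RR J_{k-1}(|y|)|y|^{-w}e^{-iuy}\,dy.\]
For fixed $\Delta$ we have $\partial_tn/n\ll1/H$ and $\partial_tu=(1-u^2)/(2\sqrt n)$. By \eqref{Ibound}, it is enough to show that $(1-u^2)I_0'(u)\lesssim(1+|u|)^{\Re w-1}$.

Up to a constant, this function is the Fourier transform of $(1+\partial_y^2)(y|y|^{-w}J_{k-1}(|y|))$. The differentiated function is $C^1$ at $0$, so no point mass occurs. By Bessel's equation, the result for $y>0$ is
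\[(1-2w)y^{-w}J_{k-1}'(y)+((k-1)^2+w^2-w)y^{-w-1}J_{k-1}(y).\]
This is a linear combination of $y^{-w}J_{k-2}(y)$ and $y^{-w}J_k(y)$. The proof of \eqref{sumU}, without the vanishing at $0$, gives the required bound. This proves \eqref{smooth}.

Let $K(u)=\delta(u>0)H^{-1}e^{-u/H}$. Then $g(t,\Delta)=\int K(t-t')\tilde g(t',\Delta)\,dt'$, and so
\[|\Sigma(x)|^2\le\int\Big|\sum_tK(t-t')e\Big(\frac{xt^2}4\Big)\Big|^2dt'\cdot\int\Big|\sum_\Delta\tilde g(t',\Delta)G(\Delta)e\Big(\frac{-x\Delta}4\Big)\Big|^2dt'.\]
By Parseval's identity and \eqref{smooth}, the second factor has integral $\lesssim HT^{-1}U^{-3}(Z^2+QZ)$ over $[0,1]$. Expanding the first factor with $t_1=t_2+2h$, we find that it is
\[\ll H^{-1}\sum_{h\in\ZZ}e^{-|h|/H}\min(Z,\|2hx\|^{-1}),\]
where $\|\cdot\|$ is the distance to the nearest integer.

By Dirichlet's theorem there are coprime $c,d$ with $1\le c\le2T\sqrt Y$ and $|cx+d|\le(2T\sqrt Y)^{-1}$. If $x\notin\mathfrak M$, then \eqref{arcs} fails, so $c\gg T/\sqrt Y$. Splitting the sum over $h$ into intervals of length $\asymp c$ in the usual way, we bound the first factor by
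\[\lesssim H^{-1}(1+H/c)(Z+c)\ll H^{-1}Z\sqrt Y.\]
Consequently
\[\int_{[0,1]\setminus\mathfrak M}|\Sigma(x)|^2\,dx\lesssim\sqrt Y\,U^{-2}(Z^2+QZ)\ll\sqrt Y\,QT=Q^2Y^{-1/2}.\]
This proves \eqref{goal}, and hence Proposition \ref{circle}.\qed

\begin{thebibliography}{WYZ}
\bibitem[BF]{BF} O. Balkanova and D. Frolenkov, \emph{On the mean value of symmetric square $L$-functions}, arXiv:1610.06331.
\bibitem[BCL]{BCL} S. Baluyot, V. Chandee and X. Li, \emph{Low-lying zeros of a large orthogonal family of automorphic $L$-functions}, preprint (2023).
\bibitem[Bl]{Bl} D. Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in: Noncommutative geometry and number theory, Vieweg, 2006.
\bibitem[Fa]{Fa} A. Fazzari, \emph{A weighted one-level density of families of $L$-functions}, Algebra Number Theory 18 (2024), 87--132.
\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).
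\bibitem[GL]{GL} L. Goldmakher and B. Louvel, \emph{A quadratic large sieve inequality over number fields}, Math. Proc. Cambridge Philos. Soc. 154 (2013).
\bibitem[HB]{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995).
\bibitem[ILS]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000).
\bibitem[IM]{IM} H. Iwaniec and P. Michel, \emph{The second moment of the symmetric square $L$-functions}, Ann. Acad. Sci. Fenn. Math. 26 (2001), 465--482.
\bibitem[KS]{KS} N. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. 36 (1999).
\bibitem[KR]{KR} A. Knightly and C. Reno, \emph{Weighted distribution of low-lying zeros of $\mathrm{GL}(2)$ $L$-functions}, Canad. J. Math. 71 (2019).
\bibitem[KST]{KST} E. Kowalski, A. Saha and J. Tsimerman, \emph{Local spectral equidistribution for Siegel modular forms and applications}, Compos. Math. 148 (2012).
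\bibitem[Li]{Liu} Z. Liu, \emph{Twisted moment of symmetric square $L$-functions of level $p^2$}, arXiv:2612.01772.
\bibitem[Mi]{Mi} S. Mizumoto, \emph{On the second $L$-functions attached to Hilbert modular forms}, Math. Ann. 269 (1984).
\bibitem[Ne]{Ne} P. D. Nelson, \emph{Bounds for twisted symmetric square $L$-functions via half-integral weight periods}, Forum Math. Sigma 8 (2020).
\bibitem[NT]{NT} J. Newton and J. A. Thorne, \emph{Symmetric power functoriality for Hilbert modular forms}, Ann. of Math.; arXiv:2212.03595.
\bibitem[RR]{RR} G. Ricotta and E. Royer, \emph{Statistics for low-lying zeros of symmetric power $L$-functions in the level aspect}, Forum Math. 23 (2011).
\bibitem[Su]{Su} S. Sugiyama, \emph{Low-lying zeros of symmetric power $L$-functions weighted by symmetric square $L$-values}, arXiv:2101.06705.
\bibitem[SS]{SS} S. Sugiyama and A. I. Suriajaya, \emph{Weighted one-level density of low-lying zeros of Dirichlet $L$-functions}, arXiv:2201.00326.
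\bibitem[ST]{ST} S. Sugiyama and M. Tsuzuki, \emph{An explicit trace formula of Jacquet--Zagier type for Hilbert modular forms}, J. Funct. Anal. 275 (2018).
\bibitem[Tr]{Tr} D. Trotabas, \emph{Non annulation des fonctions $L$ des formes modulaires de Hilbert au point central}, Ann. Inst. Fourier 61 (2011); arXiv:0809.5031.
\bibitem[WYZ]{WYZ} Z. Wei, L. Yang and S. Zhao, \emph{Low-lying zeros of Hilbert modular $L$-functions weighted by powers of central $L$-values}, arXiv:2508.18469.
\bibitem[Yo]{Yo} M. P. Young, \emph{The large sieve for self-dual Eisenstein series of varying levels}, Acta Arith. (2024); arXiv:2208.03358.
\bibitem[Za]{Za} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Lecture Notes in Math. 627, Springer, 1977.
\end{thebibliography}

\end{document}
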